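# Matrix completion has no spurious local minima at the optimal sampling rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Completing a $\mu$-incoherent $d\times d$ matrix of rank $r_*$ requires of order $\mu r_*d\log d$ random entries. Existing guarantees that a factorized objective has no spurious local minima also require of order $\mu^2r_*^2\kappa^2d$ entries, where $\kappa$ is the condition number. We close this gap. With a robust square-root loss and weight decay, every local minimum is exact from $O(\mu r_*d\log d)$ entries, for every condition number and every search rank $r\ge Cr_*$. For the standard smooth objective of Ge, Lee, Ma, Jin and Zheng, with $r=r_*$, we show that $O(\kappa^2\mu r_*d\log d)$ entries suffice. We also prove that the factored matrix LASSO has a benign landscape at the usual statistical level of regularization, with no incoherence penalty. All three results follow from one uniform sampling inequality.

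## 1. Introduction

### Setting

Let $M_*=\bar U\Sigma\bar V^\top\in\mathbb R^{d_1\times d_2}$ be the compact SVD of a fixed matrix of rank $r_*\ge1$. Its extreme nonzero singular values are $\sigma_1$ and $\sigma_{\min}$, and $\kappa=\sigma_1/\sigma_{\min}$. Let $\nu$ be the largest squared row norm of $\bar U$ and $\bar V$. For a $d\times d$ matrix of coherence $\mu$, we have $\nu=\mu r_*/d$. Put
$$n=d_1+d_2,\qquad L=\log n,\qquad E_*=\bar U\bar V^\top .$$

The set $\Omega$ contains each entry independently with probability $p>0$, and $P_\Omega$ zeroes the other entries. We observe $P_\Omega Y$, where $Y=M_*$ in the noiseless case. Write
$$\|H\|_\Omega^2=p^{-1}\|P_\Omega H\|_F^2,\qquad N=p^{-1}P_\Omega(Y-M_*).$$

The letter $i$ denotes a row, $j$ a column, and $v$ either one (a *vertex*). For a $d_1\times d_2$ matrix $S$, we write $S_v$ for the corresponding row or column, and $\|S\|_{rc}=\max_v\|S_v\|$. We stack factors as $W=\binom UV\in\mathbb R^{n\times r}$, with rows $W_v$.

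A *second-order critical point* has zero gradient and positive semidefinite (PSD) Hessian. The letters $C,c$ denote positive absolute constants.

### Previous results

In this discussion $d_1=d_2=d$. Candès and Tao [CT] showed that order $\mu r_*d\log d$ samples are necessary when this quantity is $o(d^2)$. Hariri [Ha] and Yan et al. [Y+] recently proved that nuclear norm minimization attains this rate. Cai, Lu and You [CLY] obtained $O(\mu r_*d\log d\,\log(2\mu r_*\kappa))$ for a Riemannian method with a special multiscale initialization. These results do not address the global landscape of a factorized objective.

Landscape guarantees begin with Ge, Lee and Ma [GLM] and Ge, Jin and Zheng [GJZ]. In the rectangular case they concern
$$f_{\rm std}(W)=\tfrac12\|UV^\top-Y\|_\Omega^2+\tfrac18\|U^\top U-V^\top V\|_F^2+\rho\sum_v(\|W_v\|-\alpha)_+^4 .$$
The best bound I know is due to Chen, Li and Ma [CLM], building on Chen and Li [CL].

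| Landscape result | Samples, up to a constant |
|---|---|
| [GJZ], PSD case | $\mu^3r_*^4\kappa^4d\log d$ |
| [CLM], $f_{\rm std}$ | $\mu^2r_*^2\kappa^2d+\mu r_*d\log d$ |
| Theorem 3, $f_{\rm std}$ | $\kappa^2\mu r_*d\log d$ |
| Theorem 1 | $\mu r_*d\log d$ |

McRae [M] studied the factored matrix LASSO without the restricted isometry property. For matrix completion this objective is
$$f_\lambda(W)=\tfrac12\|UV^\top-Y\|_\Omega^2+\tfrac\lambda2\|W\|_F^2 .$$
His lower isometry hypothesis fails for matrix completion. His Remark 1.8 leaves this case open and suggests that critical points might be implicitly incoherent.

### New results

**Theorems 1–3 hold on a single event of probability at least $1-n^{-10}$, simultaneously for all data $Y$ and all permitted parameters.**

Given a search rank $r$, define
$$\mathcal B=\{S:\|S\|_F^2\le r,\ \|S\|_{rc}^2\le p/L\},\qquad \|E\|_\diamond=\max_{S\in\mathcal B}\langle S,E\rangle .$$
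The set $\mathcal B$ is an intersection of three norm balls, so duality gives
$$\|E\|_\diamond=\min_{E=E^0+E^1+E^2}\Big\{\sqrt r\,\|E^0\|_F+\sqrt{p/L}\,\Big(\sum_i\|E^1_i\|+\sum_j\|E^2_j\|\Big)\Big\}.\tag{1}$$
This is a robust version of the Frobenius norm. It equals $\sqrt r\|E\|_F$ unless some row or column carries more than a fraction $p/(rL)$ of $\|E\|_F^2$.

Let $c_0>0$ be the absolute constant fixed in Section 4. Call a convex function $\ell:\mathbb R^{d_1\times d_2}\to[0,\infty)$ *admissible* if its subgradients are supported on $\Omega$ and lie in $c_0p^{-1/2}\mathcal B$. The main example is
$$\ell_Y(M)=c_0p^{-1/2}\|P_\Omega(M-Y)\|_\diamond .$$

**Theorem 1 (optimal sampling rate).** Let $\ell$ be admissible, and let $F(W)=\ell(UV^\top)+\frac12\|W\|_F^2$.

(a) Every local minimizer of $F$ is global, and its product $UV^\top$ minimizes $\ell(M)+\|M\|_*$ over all matrices. If $\ell$ is $C^2$, the same holds for every second-order critical point.

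(b) Suppose that $p\ge C\nu\log n$, $r\ge Cr_*$ and $\sup|\ell-\ell_Y|\le\eta$. Then each such point satisfies
$$\|UV^\top-M_*\|_\diamond\le C\big(p^{-1/2}\|P_\Omega(Y-M_*)\|_\diamond+\eta\big).$$
In particular, if $\ell=\ell_Y$ and $Y=M_*$, **every local minimizer satisfies $UV^\top=M_*$.**

The loss $\ell_Y$ requires no knowledge of $\mu$, $\kappa$ or the scale of $M_*$. Mollifying it gives a smooth admissible loss for any $\eta>0$.

Part (a) assumes nothing about the data. It also covers $\ell(M)=\lambda^{-1}\sum_\Omega\ell_{ij}(M_{ij})$ for nonnegative convex 1-Lipschitz $\ell_{ij}$, such as the absolute, hinge and logistic losses. Such a loss is admissible if $c_0^2\lambda^2\ge\max(LD,\,p|\Omega|/r)$, where $D$ is the largest number of observations in a row or column.

**Theorem 2 (factored LASSO).** Suppose that $p\ge C\nu\log n$ and
$$\lambda\ge C\sqrt{\log n}\,\big(\|N\|_{\rm op}+p^{-1/2}\|M_*\|_{rc}\big).$$
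For every $r\ge r_*$, every second-order critical point of $f_\lambda$ satisfies
$$\|UV^\top-M_*\|_F\le C\lambda\sqrt{r_*},\qquad \operatorname{rank}W\le Cr_* .$$
If $r>Cr_*$, every such point is a global minimizer, and $UV^\top$ solves the convex matrix LASSO.

For example, take a $d\times d$ matrix with entries bounded by $a$ and independent Gaussian noise of variance $\sigma^2$. Then $\lambda\asymp(a+\sigma)\sqrt{d\log d/p}$ is allowed. This is the usual regularization level, and it gives the usual error rate of convex estimators [KLT].

**Theorem 3 (standard objective).** Let $r=r_*$ and $\|N\|_{\rm op}\le\sigma_1$. Suppose that
$$\alpha\ge10\sqrt{\nu\sigma_1},\qquad \frac{C\kappa\log n}{p}\le\rho\le\frac{c\,\sigma_{\min}}{\alpha^2}.$$
Such $\alpha,\rho$ exist whenever $p\ge C'\kappa^2\nu\log n$. Then every second-order critical point of $f_{\rm std}$ satisfies
$$\|UV^\top-M_*\|_F\le C\big(\sqrt r\,\|N\|_{\rm op}+r\|N\|_{\rm op}^2/\sigma_1\big).$$
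If $N=0$, recovery is therefore exact. In that case, for every $W$ there is a global minimizer $W_*$ such that $\Delta=W-W_*$ obeys the strict saddle inequality
$$\nabla^2f_{\rm std}(W)[\Delta,\Delta]-6\langle\nabla f_{\rm std}(W),\Delta\rangle\le-\tfrac1{11}\sigma_{\min}\|\Delta\|_F^2 .$$

**Scope.** Theorem 1 changes the loss and uses constant-factor overparametrization. Theorem 3 does neither. It is optimal for bounded $\kappa$ and improves on [CLM] whenever $\mu r_*\gg\log d$, but I do not know whether its factor $\kappa^2$ is needed. Theorem 2 does not give exact recovery; Section 8 shows that some lower bound on $\lambda$ is necessary there.

**Sources of the method.** Section 2 describes a matrix at all accuracy levels using a single potential function. Burstein, Iosevich and Krause [BIK] use such an argument, with an entropy potential, for subsampled Fourier matrices, improving on Haviv and Regev [HR]. Our log-determinant potential comes from Christiano's work on online learning [Ch]. Unweighted max-norm inequalities with extra logarithms appear in Foygel and Srebro [FS]. The principle that rank-deficient local minima are global goes back to Burer and Monteiro [BM]. Section 5 adapts [M, Lemmas 2.2–2.3], which build on [GJZ].

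## 2. A weighted sampling inequality

Let $z_v$ be the rows of $\nu^{-1/2}\binom{\bar U}{\bar V}$. They are deterministic, and $\|z_v\|\le1$. We consider matrices of the form
$$H_{ij}=\langle a_i,z_j\rangle+\langle z_i,a_j\rangle+\langle x_i,x_j\rangle,\tag{2}$$
where the vectors $x_v$ may have any dimension.

Write $\lceil s\rceil_2$ for the least integer power of two that is at least $s$, with $\lceil0\rceil_2=0$.

**Theorem 4.** With probability at least $1-n^{-10}$, the following holds for all $H$ as in (2), all $\beta\in2^{\mathbb Z}$ and all $\theta_v\in2^{\mathbb Z}\cup\{0\}$. Take weights of one of two types:

- type I: $w_v=\max(\beta,\theta_v)$ for all $v$;
- type II: $w_v=\beta$ for all $v$.

Assume that $\|x_v\|^2\le\min(\theta_v,w_v)$ and $\|a_v\|^2\le\theta_vw_v$ for all $v$. Put
$$w_{ij}=\max(w_i,w_j),\qquad Z_{ij}=H_{ij}/\sqrt{w_{ij}},\qquad\Theta=\sum_v\theta_v .$$
Then
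$$\big|\|Z\|_\Omega^2-\|Z\|_F^2\big|\le0.01\|Z\|_F^2+\frac{CL}{p}\,\Theta .\tag{3}$$

We first show that matrices with short descriptions are well sampled. We then construct the descriptions.

**Lemma 5.** Let $\Phi$ be a deterministic map from words over an alphabet of at most $n^{12}$ letters to $d_1\times d_2$ matrices, sending the empty word to $0$. Let $K_Z(\tau)$ be the length of the shortest word $\omega$ with $\|\Phi(\omega)-Z\|_\infty\le\tau$, capped at $n^2$. (It is $n^2$ if there is no such word.) With probability at least $1-n^{-10}$, every matrix $Z$ satisfies
$$\big|\|Z\|_\Omega^2-\|Z\|_F^2\big|\le0.01\|Z\|_F^2+\frac{CL}p\int_0^\infty\tau K_Z(\tau)\,d\tau .$$

*Proof.* Let $\epsilon=10^{-3}$ and $C_1=78/\epsilon$. For a fixed set $A$ of entries and $k\ge1$, Bernstein's inequality shows that
$$\big||A\cap\Omega|-p|A|\big|\le\epsilon p|A|+C_1kL\tag{4}$$
fails with probability at most $2e^{-\epsilon C_1kL/3}=2n^{-26k}$.

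A word $\omega$ determines at most $n^2$ nonempty sets of the form $\{|\Phi(\omega)|>u\}$ with $u>0$. Since $\sum_{k\ge1}2n^{12k+2-26k}\le n^{-10}$, we may assume that (4) holds for all these sets, with $k$ the length of $\omega$. For $k=0$ the sets are empty.

Let $m(u)$ count the entries with $|Z_{ij}|>u$, and let $m_\Omega(u)$ count those among them that lie in $\Omega$. Put $k=K_Z(\epsilon u)$. If $k<n^2$, a shortest word $\omega$ satisfies
$$\{|Z|>(1+2\epsilon)u\}\subseteq\{|\Phi(\omega)|>(1+\epsilon)u\}\subseteq\{|Z|>u\}.$$
Hence
$$m_\Omega(u)\ge(1-\epsilon)p\,m((1+2\epsilon)u)-C_1Lk,$$
$$m_\Omega((1+2\epsilon)u)\le(1+\epsilon)p\,m(u)+C_1Lk .$$
Both inequalities are trivial if $k=n^2$. Integrate them against $2u\,du$, using $\int2u\,m(u)\,du=\|Z\|_F^2$ and $\int 2u\,m_\Omega(u)\,du=p\|Z\|_\Omega^2$. ∎

Now let $\mathcal K$ be a compact convex set and $\pi$ a linear map sending $\mathcal K$ into a cube $[-1,1]^{\mathcal I}$. Let $\Psi:\mathcal K\to[0,R]$ be smooth, with
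$$\nabla^2\Psi[E,E]\le-\tfrac14\|\pi E\|_\infty^2\quad\text{on }\mathcal K.\tag{5}$$

Put $\gamma=1/(2n)$. A *clue* is a pair $(e,q)\in\mathcal I\times(\gamma\mathbb Z\cap[-1,1])$. It asserts about a point $G\in\mathcal K$ that $|(\pi G)_e-q|\le\gamma/2$. A consistent list of clues is *decoded* as a maximizer of $\Psi$ subject to its assertions, chosen by a fixed rule.

**Lemma 6.** For each $G\in\mathcal K$ and $\tau\ge1/n$, there is a list of $k_G(\tau)$ clues whose decoding $G'$ satisfies $\|\pi(G'-G)\|_\infty\le\tau$, where
$$\int_{1/n}^\infty\tau k_G(\tau)\,d\tau\le16R .$$

*Proof.* Start with no clues. Let $G_l$ be the decoding after $l$ clues, and let $\varepsilon_l=\|\pi(G_l-G)\|_\infty$. While $\varepsilon_l>2\gamma$, append a true clue about $G$ at a coordinate attaining this error.

At that coordinate, $G_{l+1}$ is within $\gamma$ of $G$. Thus $\|\pi(G_{l+1}-G_l)\|_\infty\ge\varepsilon_l/2$. Since $G_l$ maximizes $\Psi$ over a convex set containing $G_{l+1}$, (5) gives
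$$\Psi(G_l)-\Psi(G_{l+1})\ge\tfrac18\|\pi(G_{l+1}-G_l)\|_\infty^2\ge\varepsilon_l^2/32 .$$
So the process stops, and $\sum\varepsilon_l^2\le32R$, where the sum is over the steps at which a clue was added.

Let $k_G(\tau)$ be the first $l$ with $\varepsilon_l\le\tau$. Then $k_G(\tau)\le\#\{l:\varepsilon_l>\tau\}$, and the integral is at most $\frac12\sum\varepsilon_l^2$. ∎

We use two instances of this lemma.

- **Vectors.** Here $\mathcal K$ is the unit ball of $\mathbb R^{r_*}$, $\pi a=(\langle a,z_v\rangle)_v$ and $\Psi(a)=(1-\|a\|^2)/8$. We may take $R=1$.
- **Gram matrices.** Here $\mathcal K$ consists of the $m\times m$ PSD matrices with diagonal at most 1, $\pi$ is the identity, and $\Psi(G)=\log\det(I+G)$. Since $0\le\Psi(G)\le\operatorname{tr}G$, we may take $R=m$.

To check (5) in the second case, put $A=I+G$. Then $-\nabla^2\Psi[E,E]=\|A^{-1/2}EA^{-1/2}\|_F^2$, and
$$|E_{ab}|\le\sqrt{A_{aa}A_{bb}}\,\|A^{-1/2}EA^{-1/2}\|_F\le2\|A^{-1/2}EA^{-1/2}\|_F .$$

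*Proof of Theorem 4.* If $\Theta=0$, then $H=0$. Otherwise, multiplying $\beta,\theta,w,a$ by $s\in2^{\mathbb Z}$ and $x$ by $\sqrt s$ multiplies both sides of (3) by $s$. We may therefore assume $\frac12<\Theta\le1$.

For $\tau\ge1/n$, call $v$ *active* if $\theta_v>\tau^2$. Define $\beta'$ as follows. For type II weights, $\beta'=1$. For type I weights, $\beta'=\min(\beta,1)$ if $\beta>n^{-2}$, and $\beta'=0$ otherwise. For active $u,v$ we then have
$$w_u/w_v=\max(\beta',\theta_u)/\max(\beta',\theta_v).\tag{6}$$

**The word.** If no vertex is active, use the empty word. Otherwise the word has three parts:

1. The number $\beta'$ and the pairs $(v,\theta_v)$ for active $v$.
2. For each active $v$, clues for the vector $a_v/\sqrt{\theta_vw_v}$, to accuracy $\tau/\sqrt{\theta_v}$.
3. For each value $t$ taken by an active $\theta_v$, clues to accuracy $\tau/\sqrt t$ for the Gram matrix of the vectors $x_v/\sqrt{w_v}$ and $x_v/\sqrt{\theta_v}$, where $v$ ranges over $\mathcal V_t=\{v:\theta_v\ge t\}$.

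All these vectors have norm at most 1, and all vertices of $\mathcal V_t$ are active. Each clue is one letter, tagged by its $v$ or $t$. The active $\theta_v$ are powers of two in $(n^{-2},1]$, so $n^{12}$ letters suffice.

**Decoding.** We estimate each of the three terms of $Z_{ij}$ to within $\tau$, using only the word and the fixed vectors $z_v$.

The first term is
$$\sqrt{\theta_i}\,\sqrt{w_i/w_{ij}}\;\big\langle a_i/\sqrt{\theta_iw_i},\,z_j\big\rangle ,$$
or zero if $\theta_i=0$. If $i$ is inactive, its magnitude is at most $\tau$, and we estimate it by zero. If $i$ is active, the ratio $w_i/w_{ij}$ is known: it is 1 for inactive $j$, and it is determined by (6) for active $j$. Part 2 then gives the estimate. The second term is symmetric.

For the third term, suppose without loss of generality that $t=\theta_j\le\theta_i$. Then $w_{ij}=w_i$, so the term equals
$$\sqrt t\,\big\langle x_i/\sqrt{w_i},\,x_j/\sqrt{\theta_j}\big\rangle,$$
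or zero if $t=0$. If $j$ is inactive, we estimate it by zero. Otherwise we use part 3.

This defines a deterministic map $\Phi$, with malformed words sent to zero. The length of our word bounds $K_Z(3\tau)$.

**Length.** Integrate the length against $\tau\,d\tau$ over $\tau\ge1/n$. Part 1 has at most two letters per active vertex, so it contributes at most $\Theta$. By Lemma 6 and a change of variables, part 2 contributes at most $16\Theta$. Likewise, part 3 contributes at most
$$\sum_{t\in2^{\mathbb Z}}32\,t\,|\mathcal V_t|=32\sum_v\ \sum_{t\in2^{\mathbb Z},\,t\le\theta_v}t=64\Theta .$$
Finally, $\int_0^{1/n}\tau n^2d\tau=\frac12\le\Theta$. Thus $\int_0^\infty\tau K_Z(\tau)\,d\tau\le9\cdot82\,\Theta$, and Lemma 5 applies. ∎

From now on we work on the event of Theorem 4, and all arguments are deterministic.

## 3. Three consequences

**Lemma 7.** If $H$ has the form (2) and $\max_v\|x_v\|^2\le b$ with $b>0$, then
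$$\big|\|H\|_\Omega^2-\|H\|_F^2\big|\le0.01\|H\|_F^2+\frac{CL}p\sum_v\big(\|a_v\|^2+b\|x_v\|^2\big).$$

*Proof.* Use type II weights with $\beta=\lceil b\rceil_2$ and $\theta_v=\lceil\|x_v\|^2+\|a_v\|^2/\beta\rceil_2$. Multiply (3) by $\beta$. ∎

For type I weights, $w_{ij}\le\beta+\theta_i+\theta_j$. Hence every matrix $S$ satisfies
$$\sum_{ij}w_{ij}S_{ij}^2\le\beta\|S\|_F^2+\Theta\|S\|_{rc}^2 .\tag{7}$$

The next lemma says that a matrix supported on $\Omega$ with small rows and columns has few large singular values. The matrix may depend arbitrarily on $\Omega$.

**Lemma 8.** There is an absolute constant $C_0$ such that, for every $S$ supported on $\Omega$ and every $k\ge1$,
$$\sigma_k(S)^2\le C_0\Big(\frac{p\|S\|_F^2}{k}+L\|S\|_{rc}^2\Big).$$

*Proof.* We may assume $k\le\min(d_1,d_2)$. Let $X_1,X_2$ contain the top $k$ left and right singular vectors of $S$, and put $H=X_1X_2^\top$. This has the form (2) with $a=0$ and $\sum\|x_v\|^2=2k$.

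Use type I weights with $\theta_v=\lceil\|x_v\|^2\rceil_2$ and $\beta=\lceil p/L\rceil_2$. Then $\Theta\le4k$ and $\|Z\|_F^2\le k/\beta\le kL/p$. So (3) gives $\|P_\Omega Z\|_F^2\le CLk$. By Cauchy–Schwarz and (7),
$$k^2\sigma_k(S)^2\le\langle S,H\rangle^2\le\Big(\frac{2p}L\|S\|_F^2+4k\|S\|_{rc}^2\Big)\,CLk .\qquad∎$$

The last consequence is a robust null space property. Put $P=\bar U\bar U^\top$, $Q=\bar V\bar V^\top$ and $H_\perp=(I-P)H(I-Q)$.

**Lemma 9.** Let $\delta^2=\max(r_*/r,\ \nu L/p)$. Every matrix $H$ satisfies
$$\|H\|_\diamond\le C\big(p^{-1/2}\|P_\Omega H\|_\diamond+\|H_\perp\|_*+\delta\|H\|_\diamond\big).$$

*Proof.* Assume $H\ne0$, and let $m>0$ be the sum in parentheses. Take an optimal decomposition $H=H^0+H^1+H^2$ in (1), and put $s=\sum_i\|H^1_i\|+\sum_j\|H^2_j\|$. Then $H=H^1Q+PH^2+X$, where
$$X=PH^1(I-Q)+(I-P)H^2Q+(H^0-H^0_\perp)+H_\perp .$$

The columns of $P$ and $Q$ have norm at most $\sqrt\nu$. The matrix $H^0-H^0_\perp$ has rank at most $2r_*$ and Frobenius norm at most $\|H^0\|_F$. Expanding $H^1$ by rows and $H^2$ by columns, we get
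$$\|X\|_*\le\sqrt\nu\,s+\sqrt{2r_*}\|H^0\|_F+\|H_\perp\|_* .$$

Factor $X_{ij}=\langle x_i,x_j\rangle$ with $\sum\|x_v\|^2=2\|X\|_*$. Set $a_i=\sqrt\nu\,\bar V^\top H^1_i$ and $a_j=\sqrt\nu\,\bar U^\top H^2_j$. Then (2) holds, and
$$\sum_v(\|a_v\|+\|x_v\|^2)\le3\delta\|H\|_\diamond+2\|H_\perp\|_* .$$

Next take an optimal decomposition $P_\Omega H=E^0+E^1+E^2$, and put $e_i=\|E^1_i\|$ and $e_j=\|E^2_j\|$. By (1),
$$\sqrt{r/p}\,\|E^0\|_F+L^{-1/2}\sum_ve_v=p^{-1/2}\|P_\Omega H\|_\diamond\le m .$$

Use type I weights with
$$\theta_v=\big\lceil\|a_v\|+\|x_v\|^2+e_v/\sqrt L\big\rceil_2,\qquad\beta=\lceil pm/(rL)\rceil_2 .$$
The hypotheses of Theorem 4 hold, and $\Theta\le6m$. Moreover,
$$\|P_\Omega Z\|_F^2\le3\Big(\frac{\|E^0\|_F^2}\beta+\sum_v\frac{e_v^2}{w_v}\Big)\le3\Big(Lm+\sqrt L\sum_ve_v\Big)\le6Lm .$$
By (3), $\|Z\|_F^2\le CLm/p$. For $S\in\mathcal B$, Cauchy–Schwarz and (7) now give
$$\langle S,H\rangle^2\le(\beta r+\Theta p/L)\|Z\|_F^2\le\frac{8pm}L\cdot\frac{CLm}p .$$
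Maximize over $S$. ∎

## 4. Proof of Theorem 1

Fix $c_0=(3C_0)^{-1/2}$. By Lemma 8, every subgradient $S$ of an admissible loss satisfies $\sigma_k(S)^2\le(r/k+1)/3$. Therefore
$$S\text{ has at most }r/2\text{ singular values that are}\ge1.\tag{8}$$

**(a)** The convex function $\ell(M)+\|M\|_*$ is coercive, so it has a minimizer $\widehat M$. There is $S\in\partial\ell(\widehat M)$ with $-S\in\partial\|\widehat M\|_*$. This $S$ has at least $\operatorname{rank}\widehat M$ singular values equal to 1. By (8), $\operatorname{rank}\widehat M\le r/2$.

Recall that $\|UV^\top\|_*\le\frac12\|W\|_F^2$, with equality for *balanced* factors, meaning $U^\top U=V^\top V$. It follows that $\min F=\ell(\widehat M)+\|\widehat M\|_*$, and that every global minimizer of $F$ solves the convex problem.

Now let $W$ be a local minimizer of $F$, or a second-order critical point in the $C^2$ case. By the chain rule for a finite convex function composed with a smooth map, there is $S\in\partial\ell(UV^\top)$ with
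$$SV=-U,\qquad S^\top U=-V .$$
Hence $\ker U=\ker V$ and $SS^\top U=U$. By (8), $\operatorname{rank}W\le r/2$.

We can therefore choose a balanced factorization $\widehat W\in\mathbb R^{n\times r}$ of $\widehat M$ whose rows lie in $\ker W$. Put $W_\phi=\cos\phi\,W+\sin\phi\,\widehat W$. Since $W\widehat W^\top=0$,
$$W_\phi W_\phi^\top=\cos^2\phi\,WW^\top+\sin^2\phi\,\widehat W\widehat W^\top .$$
As $F$ is a convex function of $WW^\top$,
$$F(W_\phi)\le F(W)-\sin^2\phi\,\big(F(W)-\min F\big).$$
If $F(W)>\min F$, this contradicts local minimality. In the $C^2$ case it also contradicts second-order criticality.

**(b)** Let $M=UV^\top$ and $H=M-M_*$. Put
$$g=p^{-1/2}\|P_\Omega H\|_\diamond,\qquad\xi=p^{-1/2}\|P_\Omega(Y-M_*)\|_\diamond .$$
With $\delta$ as in Lemma 9, we have $E_*\in\delta\mathcal B$. The subgradient inequality for the nuclear norm therefore gives
$$\|M\|_*\ge\|M_*\|_*+\langle E_*,H\rangle+\|H_\perp\|_*\ge\|M_*\|_*-\delta\|H\|_\diamond+\|H_\perp\|_* .$$

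Also $\ell(M)\ge c_0(g-\xi)-\eta$ and $\ell(M_*)\le c_0\xi+\eta$. By (a), $\ell(M)+\|M\|_*\le\ell(M_*)+\|M_*\|_*$, so
$$c_0g+\|H_\perp\|_*\le\delta\|H\|_\diamond+2c_0\xi+2\eta .$$
Lemma 9 now yields $\|H\|_\diamond\le C(\delta\|H\|_\diamond+\xi+\eta)$. The assumptions on $p$ and $r$ make $C\delta\le\frac12$. ∎

## 5. Algebra for the squared loss

Let $r\ge r_*$. We use the balanced factorizations
$$W_*=\binom{U_*}{V_*}=\binom{\bar U}{\bar V}\Gamma,\qquad\Gamma=\Sigma^{1/2}O,\qquad O\in\mathbb R^{r_*\times r},\quad OO^\top=I .$$
Say that $W_*$ is *aligned* with $W$ if $W_*^\top W$ is symmetric and PSD. By the polar decomposition, an aligned choice exists for every $W$.

Let $J=\operatorname{diag}(I_{d_1},-I_{d_2})$, so that $W_*^\top JW_*=0$. For $\Delta=W-W_*=\binom{\Delta_U}{\Delta_V}$, put
$$H=UV^\top-M_*,\qquad T=\Delta_UV_*^\top+U_*\Delta_V^\top,$$
$$B=W^\top JW,\qquad B_1=W_*^\top J\Delta+\Delta^\top JW_* .$$
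Then $H=T+\Delta_U\Delta_V^\top$ has the form (2) with
$$a_v=\sqrt\nu\,\Gamma\Delta_v,\qquad x_v=\Delta_v,\qquad \sum_v\|a_v\|^2=\nu\|\Delta\Gamma^\top\|_F^2 .\tag{9}$$
The matrix $T$ has the same form with $x=0$. Define
$$h(W)^2=\|H\|_F^2+\tfrac14\|B\|_F^2,\qquad t(\Delta)^2=\|T\|_F^2+\tfrac14\|B_1\|_F^2 .$$
The function $t$ is a seminorm in $\Delta$.

**Lemma 10.** Always $t(\Delta)^2\le3\sigma_1\|\Delta\|_F^2$. If $W_*$ is aligned with $W$, then
$$\|\Delta\Gamma^\top\|_F^2\le t(\Delta)^2\le5h(W)^2 .$$

*Proof.* Let $\bar H=WW^\top-W_*W_*^\top$, $\bar T=\Delta W_*^\top+W_*\Delta^\top$ and $A=W_*^\top J\Delta$. The off-diagonal block of a symmetric matrix $X$ satisfies $4\|X_{12}\|_F^2=\|X\|_F^2-\langle X,JXJ\rangle$. Also
$$\langle\bar H,J\bar HJ\rangle=\|B\|_F^2-2\|A\|_F^2,\qquad\langle\bar T,J\bar TJ\rangle=2\operatorname{tr}A^2=\|B_1\|_F^2-2\|A\|_F^2 .$$
Consequently
$$4h^2=\|\bar H\|_F^2+2\|A\|_F^2,\qquad4t^2=\|\bar T\|_F^2+2\|A\|_F^2 .$$
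The first claim follows from $\|W_*\|_{\rm op}^2=2\sigma_1$.

In the aligned case, $G=W_*^\top\Delta$ is symmetric. With $K=\Delta^\top\Delta$,
$$\|\bar T\|_F^2=2\langle W_*^\top W_*,K\rangle+2\|G\|_F^2\ge4\|\Delta\Gamma^\top\|_F^2 .$$
Since $\|\bar H\|_F^2=\|\bar T\|_F^2+4\langle G,K\rangle+\|K\|_F^2$, we also have
$$\|\bar H\|_F^2-\tfrac15\|\bar T\|_F^2=\tfrac85\langle W_*^\top W,K\rangle+\|K+\tfrac65G\|_F^2+\tfrac4{25}\|G\|_F^2\ge0 .\qquad∎$$

For a $C^2$ function $f$, put
$$\mathcal Df=\nabla^2f(W)[\Delta,\Delta]-6\langle\nabla f(W),\Delta\rangle .$$
This is nonnegative at a second-order critical point. It equals $\varphi''(1)-6\varphi'(1)$, where $\varphi(s)=f(W_*+s\Delta)$. For $\varphi(s)=\frac12\|sA+s^2A'\|^2$, its value is $\|A\|^2-6\|A+A'\|^2$. Hence
$$\mathcal D\big[\tfrac12\|UV^\top-Y\|_\Omega^2\big]=\|T\|_\Omega^2-6\|H\|_\Omega^2+6\langle N,T\rangle+10\langle N,H-T\rangle,\tag{10}$$
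$$\mathcal D\big[\tfrac18\|B\|_F^2\big]=\tfrac14\|B_1\|_F^2-\tfrac64\|B\|_F^2,\tag{11}$$
$$\mathcal D\big[\tfrac12\|W\|_F^2\big]=-6\langle W_*,\Delta\rangle-5\|\Delta\|_F^2=-6\langle E_*,T\rangle-5\|\Delta\|_F^2.\tag{12}$$

## 6. Proof of Theorem 2

Let $\delta$ be a small absolute constant. By taking $C$ large in the hypotheses, we may assume that
$$\frac{\nu L}p\le\delta^2,\qquad y:=\sqrt{2/p}\,\|M_*\|_{rc}+\|N\|_{\rm op}\le\frac{\delta\lambda}{\sqrt L}\le\frac\lambda2 .$$

The matrix obtained by keeping only row or column $v$ of $M_*$ has the form (2), with $x=0$ and $\sum_u\|a_u\|^2=\nu\|(M_*)_v\|^2$. Lemma 7 thus gives $\|P_\Omega M_*\|_{rc}^2\le2p\|M_*\|_{rc}^2$. In particular, $\|P_\Omega Y\|_{rc}\le py$.

**Step 1: critical points have small rows.** Let $W$ be a second-order critical point. Put $M=UV^\top$ and $S=p^{-1}P_\Omega(M-Y)$. The gradient equations are
$$SV=-\lambda U,\qquad S^\top U=-\lambda V .\tag{13}$$
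They imply $\lambda U^\top U=-U^\top SV=\lambda V^\top V$, so $B=0$.

They also imply $\langle S_v,M_v\rangle=-\lambda\|W_v\|^2$. Substituting $P_\Omega M=pS+P_\Omega Y$ gives
$$p\|S_v\|^2+\lambda\|W_v\|^2=-\langle S_v,(P_\Omega Y)_v\rangle\le py\|S_v\| .$$
Therefore
$$\|S\|_{rc}\le y,\qquad\|W_v\|^2\le\frac{py^2}{4\lambda}\le\frac{\delta^2p\lambda}{4L}.$$

Choose $W_*$ aligned with $W$. Its rows satisfy
$$\|(W_*)_v\|^2=\langle(M_*)_v,(E_*)_v\rangle\le\sqrt\nu\,\|M_*\|_{rc}\le\delta^2p\lambda/L .$$
Hence $\|\Delta_v\|^2\le b:=3\delta^2p\lambda/L$ for all $v$.

**Step 2: the error bound.** Write $h=h(W)=\|H\|_F$. By (9) and Lemmas 7 and 10,
$$\|T\|_\Omega^2\le(5.05+C\delta^2)h^2,\qquad\|H\|_\Omega^2\ge(0.99-C\delta^2)h^2-C\delta^2\lambda\|\Delta\|_F^2 .$$

We have $\|T\|_F\le\sqrt5\,h$, $\operatorname{rank}T\le2r_*$ and $\|H-T\|_*\le\frac12\|\Delta\|_F^2$. So (10) and (12) give
$$0\le\mathcal Df_\lambda\le\|T\|_\Omega^2-6\|H\|_\Omega^2+23\lambda\sqrt{r_*}\,h-\tfrac52\lambda\|\Delta\|_F^2 .\tag{14}$$
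For small $\delta$, the right side is at most $-\frac12h^2+23\lambda\sqrt{r_*}\,h$. Thus $h\le46\lambda\sqrt{r_*}$. Substituting this back into (14) gives $\|H\|_\Omega^2\le C\lambda^2r_*$.

**Step 3: the rank bound.** Let $k=\operatorname{rank}W$, and assume $k\ge1$. By (13), $S$ has at least $k$ singular values equal to $\lambda$. The matrix $S+N=p^{-1}P_\Omega H$ therefore satisfies $\sigma_k(S+N)\ge\lambda/2$ and $\|S+N\|_{rc}\le2y$. By Lemma 8,
$$\lambda^2/4\le C_0\big(\|H\|_\Omega^2/k+4\delta^2\lambda^2\big).$$
For small $\delta$, this gives $k\le Cr_*$.

**Step 4: global optimality.** If $r>k$, take a unit vector $g$ with $Wg=0$. For unit vectors $u\in\mathbb R^{d_1}$ and $u'\in\mathbb R^{d_2}$, the Hessian in the direction $\binom u{u'}g^\top$ equals $2u^\top Su'+2\lambda$. Hence $\|S\|_{\rm op}\le\lambda$.

Also $\langle S,M\rangle=-\lambda\|U\|_F^2=-\lambda\|M\|_*$. So $-S\in\lambda\,\partial\|M\|_*$, and $M$ solves the convex LASSO. Since $W$ is balanced, it minimizes $f_\lambda$. ∎

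## 7. Proof of Theorem 3

Write the hypothesis on $\rho$ as
$$\frac{\kappa L}{\delta p}\le\rho\le\frac{\delta\sigma_{\min}}{\alpha^2},$$
where $\delta$ is a small absolute constant. It implies $\nu L/p\le\delta^2$. Also $\|(W_*)_v\|\le\sqrt{\nu\sigma_1}\le\alpha/10$ for all $v$.

Let $W$ be arbitrary. We will discard the rows and columns on which $\Delta$ is large, and show that the penalty pays for the resulting loss.

**Step 1: clip the singular values.** Let $\Lambda=1000\sigma_1$. Let $R=\psi(W^\top W)$, where $\psi(s)=\min(1,\sqrt{\Lambda/s})$ and $\psi(0)=1$. Put
$$W'=WR,\qquad W''=W(I-R^2)^{1/2},\qquad e=\|W''\|_F^2 .$$
The rows of $W'$ and $W''$ are no longer than those of $W$, and $WW^\top=W'W'^\top+W''W''^\top$. Diagonalizing $W^\top W$ shows that
$$\|W'\|_{\rm op}^2\le\Lambda,\qquad\|W-W'\|_F^2\le e,\qquad\|W'^\top W''\|_F^2=\Lambda e .$$

Choose $W_*$ aligned with $W'$, and keep $\Delta=W-W_*$. Put $H'=U'V'^\top-M_*$ and $M''=U''V''^\top$, so that $H=H'+M''$. Define
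$$q^2=h(W')^2+\Lambda e/8 .$$

By Lemma 10 and the triangle inequality, both $t(\Delta)$ and $\|\Delta\Gamma^\top\|_F$ are at most $\sqrt5\,h(W')+\sqrt{3\sigma_1e}$. Using Cauchy–Schwarz and $r=r_*$, we obtain
$$t(\Delta)^2\le5.03q^2,\qquad\sigma_{\min}\|\Delta\|_F^2\le\|\Delta\Gamma^\top\|_F^2\le5.03q^2 .\tag{15}$$

**Step 2: discard heavy vertices.** Let $\beta=\lceil500\Lambda/\rho\rceil_2$, so that $\beta\ge\alpha^2$. Call $v$ *heavy* if $\|\Delta_v\|^2>\beta$, and put $m=\sum_{v\text{ heavy}}\|\Delta_v\|^2$. For heavy $v$ we have $\|(W_*)_v\|\le\|\Delta_v\|$ and $\|W_v\|\le2\|\Delta_v\|$.

A superscript $\circ$ means that heavy rows and columns are set to zero. We claim that
$$\|H^\circ\|_F^2+\tfrac14\|B\|_F^2\ge q^2-73\Lambda m .\tag{16}$$

For heavy $v$, we have $\|H'_v\|\le3\sqrt\Lambda\,\|\Delta_v\|$. Hence $\|H'^\circ\|_F^2\ge\|H'\|_F^2-9\Lambda m$. Splitting the factors into heavy and light rows gives
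$$M''-M''^\circ=U''_{\rm heavy}V''^\top+U''_{\rm light}V''^\top_{\rm heavy},$$
which has nuclear norm at most $2\sqrt{me}$. Moreover, $\|H'\|_{\rm op}\le2\Lambda$ and $2\langle M_*,M''\rangle\le\sigma_1e$. Therefore
$$\begin{aligned}\|H^\circ\|_F^2&\ge\|H'^\circ\|_F^2+2\langle H',M''^\circ\rangle\\&\ge\|H'\|_F^2-9\Lambda m+2\langle U'V'^\top,M''\rangle-\sigma_1e-8\Lambda\sqrt{me}.\end{aligned}$$

Expanding $\|B\|_F^2=\langle WW^\top,JWW^\top J\rangle$ gives
$$\|B\|_F^2\ge\|W'^\top JW'\|_F^2+2\|W'^\top JW''\|_F^2 .$$
The polarization identity for $U'^\top U''$ and $V'^\top V''$ gives
$$2\langle U'V'^\top,M''\rangle+\tfrac12\|W'^\top JW''\|_F^2=\tfrac12\|W'^\top W''\|_F^2=\tfrac12\Lambda e .$$
Combine the last three displays with $8\sqrt{me}\le e/4+64m$. The left side of (16) is then at least $h(W')^2+(\Lambda/4-\sigma_1)e-73\Lambda m$, which proves (16).

**Step 3: sampling.** Apply Theorem 4 to the representation (9), with type I weights, the above $\beta$, and $\theta_v=\lceil\|\Delta_v\|^2\rceil_2$. Its hypotheses hold because $\|a_v\|^2\le\nu\sigma_1\theta_v\le\beta\theta_v$.

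We have $w_v\ge\beta$, with equality unless $v$ is heavy. Also $\Theta\le2\|\Delta\|_F^2$ and $L\beta/p\le C\delta\sigma_{\min}$. Thus, using (15),
$$\|H\|_\Omega^2\ge\beta\|Z\|_\Omega^2\ge0.99\|H^\circ\|_F^2-\frac{CL\beta}p\|\Delta\|_F^2\ge0.99\|H^\circ\|_F^2-C\delta q^2 .\tag{17}$$
By Lemma 7 and (15),
$$\|T\|_\Omega^2+\tfrac14\|B_1\|_F^2\le(5.09+C\delta)q^2 .\tag{18}$$

**Step 4: the penalty.** For every $v$,
$$\mathcal D\big[(\|W_v\|-\alpha)_+^4\big]\le340\alpha^2\|\Delta_v\|^2-\|\Delta_v\|^4 .\tag{19}$$

To see this, put $s=\|W_v\|$ and $g=(s-\alpha)_+$. The Hessian of this term is at most $12g^2I$. If $g>0$, its gradient is $4g^3W_v/s$, and $\langle W_v,\Delta_v\rangle\ge0.9s^2$. So the left side of (19) is at most $12g^2\|\Delta_v\|^2-21.6g^3s$. There are two cases.

- If $s\ge6\alpha$, then $g\ge5s/6$ and $\|\Delta_v\|\le1.1s$. The bound is at most $-2.4s^4\le-\|\Delta_v\|^4$.
- If $s<6\alpha$, the bound is at most $300\alpha^2\|\Delta_v\|^2$, and $\|\Delta_v\|^2\le38\alpha^2$.

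This proves (19). Summing over $v$ and using (15), the penalty contributes at most
$$340\rho\alpha^2\|\Delta\|_F^2-\rho\beta m\le C\delta q^2-500\Lambda m\tag{20}$$
to $\mathcal Df_{\rm std}$.

**Step 5: conclusion.** The noise terms in (10) equal
$$10\langle N,H'\rangle-4\langle N,T\rangle+10\langle N,M''\rangle .$$
The matrices $H'$ and $T$ have rank at most $2r$ and Frobenius norm at most $Cq$. The last term is at most $5\sigma_1e\le0.04q^2$.

Now combine (10), (11), (16), (17), (18) and (20). Since $6\cdot73<500$, the multiples of $\Lambda m$ have a nonpositive sum. For small $\delta$,
$$\begin{aligned}\mathcal Df_{\rm std}&\le(5.09-5.94+0.04+C\delta)q^2+C\sqrt r\,\|N\|_{\rm op}\,q\\&\le-\tfrac12q^2+C\sqrt r\,\|N\|_{\rm op}\,q .\end{aligned}$$

If $N=0$, then $f_{\rm std}(W_*)=0$, and (15) gives the strict saddle inequality. In general, a second-order critical point has $q\le C\sqrt r\,\|N\|_{\rm op}$. The error bound follows from
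$$\|H\|_F\le\|H'\|_F+e/2\le q+4q^2/\Lambda .\qquad∎$$

## 8. Small weight decay does not suffice

The factored LASSO cannot be made benign and exact by letting $\lambda\to0$ in Theorem 2.

**Proposition 11.** Let $Y=M_*$ be the all-ones matrix, and let $r=1$. Let $\mathcal N$ be the set of columns observed in row 1. Suppose that some column of $\mathcal N$ is also observed in another row. Suppose that deleting row 1 and $\mathcal N$ from the observation graph leaves a connected graph with at least one edge. Then, for all sufficiently small $\lambda>0$, $f_\lambda$ has a non-global local minimizer, and its error tends to infinity as $\lambda\to0$.

For $d_1=d_2=d$, these hypotheses hold with high probability when $C\log d/d\le p\le\frac12$.

*Proof.* Use local coordinates $(s,y)$ on the rank-one matrices $uu'^\top$, with $y_i$ fixed to 1 for the row $i=2$:
$$u_1=-1/s,\qquad u_i=y_i\ \ (i\ne1),\qquad u'_j=-sy_j\ \ (j\in\mathcal N),\qquad u'_j=y_j\ \ (j\notin\mathcal N).$$
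The sum of squared residuals is
$$g(s,y)=\sum_{j\in\mathcal N}(y_j-1)^2+\sum_{\substack{(i,j)\in\Omega\\ j\notin\mathcal N}}(y_iy_j-1)^2+\sum_{\substack{(i,j)\in\Omega\\ i\ne1,\ j\in\mathcal N}}(1+sy_iy_j)^2 .$$
On the box $0\le s\le1$, $\frac12\le y_v\le2$, this function is continuous and at least 1. By connectivity, its unique minimizer there is $(0,\mathbf 1)$.

The function $g/(2p)+\lambda\|u\|\|u'\|$ tends to infinity as $s\to0$, so it has a minimizer on the box with $s>0$. As $\lambda\to0$, these minimizers converge to $(0,\mathbf 1)$. They are therefore interior for small $\lambda$, and their error diverges.

We have $f_\lambda(W)\ge\frac12\|UV^\top-Y\|_\Omega^2+\lambda\|UV^\top\|_*$, with equality for balanced factors. So a balanced factorization of such an interior minimizer is a local minimizer of $f_\lambda$. Its value is at least $1/(2p)$, whereas $\min f_\lambda\le\lambda\sqrt{d_1d_2}$. ∎

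## References

[BIK] W. Burstein, A. Iosevich, B. Krause. Fourier ratio and restricted isometry via entropic descent. arXiv:2609.22568.

[BM] S. Burer, R. Monteiro. A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. *Math. Program.*, 2003.

[Ch] P. Christiano. Online local learning via semidefinite programming. STOC 2014.

[CL] J. Chen, X. Li. Model-free nonconvex matrix completion: local minima analysis and applications in memory-efficient kernel PCA. arXiv:1711.01742.

[CLM] J. Chen, X. Li, Z. Ma. Nonconvex matrix completion with linearly parameterized factors. arXiv:2003.13153.

[CLY] J.-F. Cai, X. Lu, J. You. Near-optimal nonconvex matrix completion. arXiv:2609.17048.

[CT] E. Candès, T. Tao. The power of convex relaxation: near-optimal matrix completion. arXiv:0903.1476.

[FS] R. Foygel, N. Srebro. Concentration-based guarantees for low-rank matrix reconstruction. COLT 2011.

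[GJZ] R. Ge, C. Jin, Y. Zheng. No spurious local minima in nonconvex low rank problems: a unified geometric analysis. arXiv:1704.00708.

[GLM] R. Ge, J. D. Lee, T. Ma. Matrix completion has no spurious local minimum. arXiv:1605.07272.

[Ha] E. Hariri. Optimal matrix completion. arXiv:2611.40571.

[HR] I. Haviv, O. Regev. The restricted isometry property of subsampled Fourier matrices. *Geometric Aspects of Functional Analysis*, 2017.

[KLT] V. Koltchinskii, K. Lounici, A. Tsybakov. Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.*, 2011.

[M] A. D. McRae. Low-rank matrix recovery landscapes beyond RIP with application to rank-one measurements. arXiv:2609.06146.

[Y+] H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.
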